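\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\qis}{\mathrm{qis}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}
\numberwithin{equation}{section}

\title{Linear complexes and the Hopf algebras of\\ D-convolution categories}
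\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niu showed that the asymptotic categories of D-modules on an affine algebraic group $G$, of D-modules on $G/G_{ad}$, and of Harish-Chandra bimodules are monoidally equivalent to localized module categories of graded Hopf algebras. We give one short proof for all three. Each product is a tensor product over $U_\hbar(\fg)$, the modules over each algebra are the linear complexes of free $U_\hbar(\fg)$-modules, and a tensor product of linear complexes is linear. Expanding its differential yields the coproduct and the monoidal equivalence together.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a complex affine algebraic group $G$, which need not be connected or reductive. Graded modules over Rees algebras give asymptotic versions of three unbounded derived categories with a convolution product: D-modules on $G$, D-modules on the adjoint quotient stack, and Harish-Chandra bimodules. Niu attached to them graded topological Hopf algebras $\CA_G$, $A_{G/G_{ad}}$ and $H_G$, and proved the following \cite[Theorem 1.1]{Niu}.

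\begin{Thm}\label{Thm:main}
The Koszul functors induce equivalences of triangulated monoidal categories
\begin{equation}
\begin{aligned}
D_{qs}(\CA_G\Mod^{\C^\times})&\simeq \CD_\hbar(G)^{\C^\times},\\
D_{qs}(A_{G/G_{ad}}\Mod^{\C^\times})&\simeq \CD_\hbar(G/G_{ad})^{\C^\times},\\
D_{qs}(H_G\Mod^{\C^\times})&\simeq D(\HC_\hbar(G)^{\C^\times}).
\end{aligned}
\end{equation}
\end{Thm}

Here $D_{qs}$ is the homotopy category of DG modules, localized at the morphisms that the Koszul functor sends to quasi-isomorphisms. The algebras, functors and coproducts are written out in Section \ref{sec:hopf}.

The proof in \cite{Niu} adapts the triangulated equivalences of Beilinson--Drinfeld \cite[Section 7]{BD}, and then treats the three products separately. The coproduct of $H_G$ comes from the quantization of 1-shifted Lie bialgebras \cite{NP}. The case of $\CA_G$ uses the compatibility of Koszul duality with direct images. For $A_{G/G_{ad}}$, the coproduct is checked against the relations, and is then compared with convolution using Koszul duality on the stacks $G^n/G_{ad}$ and its behavior under base change.

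The purpose of this paper is to replace these three arguments by a single one. It needs neither shifted Lie bialgebras nor any functoriality of Koszul duality, and the coproducts respect the relations automatically.

\subsection{Hopf algebras from linear complexes}

Let $U=U_\hbar(\fg)$, let $\{x_i\}$ be a basis of $\fg$, and let $A$ be any of the three algebras. Objects of the corresponding geometric category are complexes of $U$-bimodules with extra symmetry, and convolution is the derived tensor product over $U$. Call such a complex \emph{linear} if it has the form $N\otimes U$, with differential
\[
dn=\partial n+(\delta n)\hbar+\sum_i(c^in)x_i,\qquad n\in N,
\]
for operators $\partial,\delta,c^i$ on $N$. Comparing coefficients shows that a linear complex is the same thing as a DG $A$-module. The Koszul resolution shows that every complex has a linear replacement. Finally,
\[
(N\otimes U)\otimes_U(N'\otimes U)=(N\otimes N')\otimes U
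\]
is again linear. So $N\otimes N'$ is an $A$-module, which defines the coproduct, and the Koszul functor is monoidal by construction.

The ingredients have the following sources. The description of modules over a quadratic dual as linear complexes is due to \cite{BGG,MVS,MOS}. Convolution is expressed by tensor products over the enveloping algebra in \cite[Section 2]{BFO} and \cite[Section 2]{GG}. We deduce the triangulated equivalence from the counit of an adjunction, as in \cite[Section 7.2]{BD}; for filtered forms of this duality see \cite{Pos,BN,Chen}. The closest precedent is \cite[Section 3.1.2]{Niu}, where the differential of a product of Harish-Chandra bimodules is expanded and matched with a coproduct built beforehand. What we add is that this expansion constructs the coproduct, and that it applies to the two D-module categories as well.

\subsection{Organization and conventions}

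\subsubsection*{Organization of the paper}

\begin{itemize}
\item Section \ref{sec:conv} puts the three categories and their products into a common form.
\item Section \ref{sec:hopf} proves Theorem \ref{Thm:main} and recovers the braiding on $\CD_\hbar(G/G_{ad})^{\C^\times}$. We do not revisit the comparison of Drinfeld doubles in \cite[Section 4]{Niu}.
\item Appendix \ref{app} proves that equivariant complexes model D-modules on a quotient stack in the unbounded asymptotic setting. A reader who takes this model as the definition can skip it.
\end{itemize}

\subsubsection*{Conventions}

Vector spaces carry a cohomological degree and a $\C^\times$-weight. Signs and commutators are graded by degree. Differentials have degree $1$ and weight $0$. We put $k=\C[\hbar]$, and $D_X$ always denotes the \emph{Rees} algebra of differential operators. Thus $[\xi,f]=\hbar\,\xi(f)$ in $D_X$ and $xy-yx=\hbar[x,y]$ in $U$. Vector fields, $\fg$ and $\hbar$ have degree $0$ and weight $-1$.

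Repeated indices are summed, and $[x_i,x_j]=\gamma_{ij}^lx_l$. We view $x\in\fg$ as a left-invariant vector field, so that $D_G=\CO_G\otimes U$. The left-invariant forms dual to the $x_i$ are $c^i$. The right-invariant fields are
\[
x_i^r=a_i^jx_j,\qquad a_i^j(g)=\langle \mathrm{Ad}_{g^{-1}}x_i,c^j\rangle .
\]

Let $\Dist(G)=\CO_G^*$, with its pro-finite topology. Its smooth modules are the algebraic representations of $G$. We write $L_x\in\Dist(G)$ for the image of $x\in\fg$, and $\rhd$ for the adjoint and coadjoint actions. Our topological algebras have the form $A=A'\otimes\Dist(G)$, topologized as the union of the $W\otimes\Dist(G)$ with $W\subset A'$ finite-dimensional. So $A^{\widehat\otimes n}=A'^{\otimes n}\otimes\Dist(G^n)$. Modules are smooth unless we say otherwise.

\section{Convolution categories as categories of bimodules}\label{sec:conv}

\subsection{D-modules on quotient stacks}

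For a smooth affine variety $X$, the category $\CD_\hbar(X)^{\C^\times}$ is the derived category of graded right $D_X$-modules. For a smooth stack it is the totalization of these categories over a smooth affine hypercover, and direct images along affine morphisms are computed level by level \cite[Section 7.5]{BD}. As in \cite{Niu}, smooth pullback is normalized to be left adjoint to direct image.

For quotient stacks we use the equivariant complexes of Beilinson and Ginzburg, studied for ordinary D-modules in \cite{BL}. Let an affine algebraic group $H$ act on $X$. For $b\in\fh$, let $\xi_b$ be the vector field by which $L_b$ acts on $\CO_X$. An \emph{equivariant complex} is a complex $M$ of weakly $H$-equivariant right $D_X$-modules with anticommuting $D_X$-linear operators $\iota_b$ of degree and weight $-1$. These depend linearly and $H$-equivariantly on $b$, and satisfy
\begin{equation}\label{eq:cartan}
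[d,\iota_b]m=\hbar L_bm+m\xi_b .
\end{equation}
The right side is $D_X$-linear in $m$ on any weakly equivariant module, because $\hbar L_b$ acts on $D_X$ as $[\xi_b,-]$. Equivariant complexes form a DG category $C_H(X)$.

The underived direct image along a smooth equivariant map $\pi:Y\to X$ of smooth affine varieties is
\[
\pi_\circ M=M\otimes_{D_Y}D_{Y\to X}=M/M\,T_{Y/X}.
\]
A function on $X$ acts by its pullback, and a vector field by any lift. Since $\xi_b$ on $Y$ lifts $\xi_b$ on $X$, the functor $\pi_\circ$ preserves equivariant complexes.

\begin{Prop}\label{Prop:model}
There are equivalences $C_H(X)[\qis^{-1}]\simeq\CD_\hbar(X/H)^{\C^\times}$ under which:
\begin{enumerate}
\item the external product is $\otimes_k$, on complexes with $k$-flat terms;
\item pullback along $X/H'\to X/H$ is restriction, for $H'=G^s$ embedded diagonally in $H=G^r$;
\item direct image along $\pi$ is $\pi_\circ$, on complexes with $\pi_\circ$-acyclic terms.
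\end{enumerate}
On such complexes, the composition, base change and K\"unneth isomorphisms are the underived ones.
\end{Prop}

For $H=1$ this restates the definitions. The general case is proved in Appendix \ref{app}.

\subsection{Convolution as a tensor product}

For $H=1$, or for $H=G$ acting by conjugation, convolution is $\mu_*p^*(-\boxtimes-)$ along
\[
G/H\times G/H\xleftarrow{\ p\ }G^2/H\xrightarrow{\ \mu\ }G/H ,
\]
where $\mu$ is multiplication. For $H=G$ this is also the Hecke product on $G_\Delta\backslash G^2/G_\Delta$, since $G^\bullet/G$ is the \v Cech nerve of $BG\to BG^2$. An asymptotic Harish-Chandra bimodule is a $G$-equivariant $U$-bimodule over $k$ with $xm-mx=\hbar L_xm$. Equivalently, it is a $G$-equivariant right $U$-module. These bimodules are multiplied by the derived tensor product over $U$.

From now on the triple $(\CC,B,A)$ is any row of the following table. The algebras $A$ are defined in Section \ref{subsec:linear}.
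\[
\begin{array}{c|c|c|c}
\text{case}&\CC&B&A\\ \hline
\text{(I)}&C_1(G)&\CO_G&\CA_G\\
\text{(II)}&C_G(G)&\Dist(G)\ltimes(\CO_G\otimes\ext\fg[1])&A_{G/G_{ad}}\\
\text{(III)}&\text{complexes in }\HC_\hbar(G)^{\C^\times}&\Dist(G)&H_G
\end{array}
\]
Each $B$ is a Hopf algebra, with the usual coproducts on $\CO_G$ and $\Dist(G)$ and with $\iota_b\in\fg[1]$ primitive. The geometric categories of Theorem \ref{Thm:main} are the categories $\CC[\qis^{-1}]$.

An object of $\CC$ is a complex $M$ of right $U$-modules with a $k$-linear left action of $B$. It is subject to those rows below whose generator $f\in\CO_G$, $\varphi\in\Dist(G)$ or $\iota_b$ belongs to $B$:
\begin{equation}\label{eq:C}
\begin{aligned}
f(mx)&=(fm)x+\hbar\,x(f)m,&\qquad [d,f]&=0,\\
\varphi(mx)&=(\varphi^{(1)}m)(\varphi^{(2)}\rhd x),& [d,\varphi]&=0,\\
\iota_b(mx)&=(\iota_bm)x,& [d,\iota_b]m&=\hbar L_bm+(\xi_b^im)x_i .
\end{aligned}
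\end{equation}
Here $\xi_b=b-b^r$ and $\xi_b^i=\langle\xi_b,c^i\rangle\in\CO_G$. Every object is a complex of $U$-bimodules, with left action
\begin{equation}\label{eq:left}
x_i\cdot m=\begin{cases} mx_i^r=(a_i^jm)x_j&\text{in cases (I), (II)},\\ mx_i+(L_{x_i}m)\hbar&\text{in case (III)}.\end{cases}
\end{equation}
The first line is a left action because $[x^r,y^r]=-[x,y]^r$ as vector fields.

\begin{Prop}\label{Prop:tensor}
For $M,M'\in\CC$, the complex $M\otimes_UM'$ belongs to $\CC$, with $U$ acting on the right factor and $B$ acting through its coproduct. On complexes whose terms are free right $U$-modules, $\otimes_U$ with its usual associativity computes the monoidal structure of $\CC[\qis^{-1}]$.
\end{Prop}

\begin{proof}
Make $Q=M\otimes_kM'$ a right $U$-module by
\begin{equation}\label{eq:middle}
(m\otimes m')\star x=mx\otimes m'-m\otimes x\cdot m'.
\end{equation}
Then $Q\otimes_Uk=M\otimes_UM'$. If $M=N\otimes U$ as a graded module, the map $(N\otimes M')\otimes_kU\to Q$ given by $\star$ is bijective, by the PBW filtration. In that case the terms of $Q$ are acyclic for $-\otimes_Uk$.

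In case (III) the first assertion is the definition of the product. If $M$ has free terms, the Chevalley--Eilenberg complex is a finite resolution of $M\otimes_UM'$ by the complexes $Q\otimes\ext^p\fg$. These are acyclic whenever $M'$ is, because $M$ is a complex of flat modules over the principal ideal domain $k$. Hence $M\otimes_U-$ computes the derived tensor product.

In cases (I) and (II), $Q$ is the external product with diagonal equivariance. In the coordinates $(g_1,g_1g_2)$ on $G^2$, the map $\mu$ is the second projection. The left-invariant fields along these two coordinates are $x\otimes1-1\otimes x^r$ and $1\otimes x$. The former act on $Q$ by \eqref{eq:middle}, and $D_{G^2}$ is free over the copy of $U$ they generate. So $\mu_\circ=-\otimes_Uk$, with the same derived functors. Thus $\mu_\circ Q=M\otimes_UM'$ with the stated actions, and it computes convolution when the terms are free. By Proposition \ref{Prop:model}, the associativity isomorphism identifies both bracketings with the quotient of $M\otimes_kM'\otimes_kM''$ by the vertical vector fields of $G^3\to G$. This is the usual associativity of $\otimes_U$.
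\end{proof}

\section{Linear complexes and graded Hopf algebras}\label{sec:hopf}

\subsection{Modules as linear complexes}\label{subsec:linear}

For a DG algebra $R$, let $R[\delta]=R\oplus R\delta$ be the algebra with $\delta^2=0$ and $[\delta,r]=dr$, equipped with zero differential. Put $E=(\ext\fg^*[-1])[\delta]$. Its relations are
\begin{equation}\label{eq:E}
[c^i,c^j]=0,\qquad[\delta,c^l]=-\tfrac12\gamma_{ij}^lc^ic^j,\qquad\delta^2=0 .
\end{equation}
The DG algebra $\Dist(T[1]G)=\Dist(G)\ltimes\ext\fg[1]$, with $d\iota_b=L_b$, acts on the de Rham algebra $\Omega_G$ by conjugation and by contraction with the $\xi_b$. The algebras of \cite{Niu} are
\[
\CA_G=\Omega_G[\delta],\qquad A_{G/G_{ad}}=\big(\Dist(T[1]G)\ltimes\Omega_G\big)[\delta],\qquad H_G=\Dist(G)\ltimes E,
\]
with weights equal to degrees. In each case $A=B\otimes E$ as a vector space, and the cross relations are the relevant rows of
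\begin{equation}\label{eq:A}
\begin{aligned}{}
[\delta,f]&=x_i(f)c^i,&\qquad [c^i,f]&=0,\\
[\delta,\varphi]&=0,& c^i\varphi&=\varphi^{(1)}(S\varphi^{(2)}\rhd c^i),\\
[\delta,\iota_b]&=L_b,& [c^i,\iota_b]&=\xi_b^i .
\end{aligned}
\end{equation}

Let $N$ be a graded $B$-module. The action extends uniquely to $N\otimes U$ so that the left column of \eqref{eq:C} holds. Functions act through $N\otimes U=N\otimes_{\CO_G}D_G$, distributions act diagonally, and $\iota_b$ acts on $N$. Given operators $\partial,\delta,c^i$ on $N$ of degree $1$ and weights $0,1,1$, define a right $U$-linear operator on $N\otimes U$ by
\begin{equation}\label{eq:d}
dn=\partial n+(\delta n)\hbar+(c^in)x_i .
\end{equation}

\begin{Lem}\label{Lem:linear}
The pair $(N\otimes U,d)$ is an object of $\CC$ if and only if $B$, $\delta$ and the $c^i$ make $(N,\partial)$ a DG $A$-module.
\end{Lem}

\begin{proof}
We need $d^2=0$ and the right column of \eqref{eq:C}. By $U$-linearity and the left column, these identities hold everywhere once they hold on $N$. There, as elements of $\End(N)\otimes U$,
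\begin{align*}
d^2&=\partial^2+[\partial,\delta]\hbar+[\partial,c^i]x_i+\delta^2\hbar^2\\
&\qquad+\big([\delta,c^l]+\tfrac12\gamma_{ij}^lc^ic^j\big)\hbar x_l+\tfrac14[c^i,c^j](x_ix_j+x_jx_i),\\
[d,f]&=[\partial,f]+\big([\delta,f]-x_i(f)c^i\big)\hbar+[c^i,f]x_i,\\
[d,\varphi]&=[\partial,\varphi]+[\delta,\varphi]\hbar+\big(c^i\varphi-\varphi^{(1)}(S\varphi^{(2)}\rhd c^i)\big)x_i,\\
[d,\iota_b]-L_b\hbar-\xi_b^ix_i&=[\partial,\iota_b]+\big([\delta,\iota_b]-L_b\big)\hbar+\big([c^i,\iota_b]-\xi_b^i\big)x_i .
\end{align*}
By PBW these vanish exactly when all their coefficients do. This gives \eqref{eq:E} and \eqref{eq:A}, and says that $\partial$ is a differential commuting with $A$.
\end{proof}

The \emph{Koszul functor} is $K(N)=(N\otimes U,d)$. The category $D_{qs}(A\Mod^{\C^\times})$ is obtained by inverting the morphisms that $K$ sends to quasi-isomorphisms.

\subsection{Koszul duality}

\begin{Prop}\label{Prop:koszul}
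The functor $K$ induces a triangulated equivalence $D_{qs}(A\Mod^{\C^\times})\simeq\CC[\qis^{-1}]$.
\end{Prop}

\begin{proof}
Lemma \ref{Lem:linear} did not use smoothness, so $K(A)$ is defined, and $K=K(A)\otimes_A-$. The DG functor $K$ therefore has the right adjoint
\[
\Omega(M)=\Hom_{B,U}(K(A),M)=\Hom_B(A,M)=\Hom(E,M),
\]
where maps of all degrees and weights are allowed. This module is smooth, because $\Dist(G)$, when present, acts on $\Hom(E,M)=M\otimes E^*$ diagonally.

We claim that the counit $K\Omega(M)=M\otimes E^*\otimes U\to M$, given by $\phi\otimes u\mapsto\phi(1)u$, is a quasi-isomorphism. The differential of the source has three parts. They come from $M$, from the complex $E^*\otimes U$ with differential \eqref{eq:d}, and from $K(A)$. The first two preserve the weight in $E^*\otimes U$. The third sends $\phi$ to $e\mapsto\pm(\phi(\delta e)\hbar+\phi(c^ie)x_i)$, and so raises that weight by one. Hence the subspaces $F_s=M\otimes(E^*\otimes U)_{\geq-s}$ form an exhaustive filtration by subcomplexes, with
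\[
F_0=M,\qquad F_s/F_{s-1}=M\otimes(E^*\otimes U)_{-s}.
\]
The counit is the identity on $F_0$, so it suffices to show that $(E^*\otimes U)_{-s}$ is acyclic for $s>0$. Put $V=\fg\oplus\C\hbar$, identify $E^*\otimes U$ with $\ext V\otimes\mathrm{Sym}\,V$ by PBW, and filter by the number of factors from $\fg$. Every term containing a structure constant lowers this number. The associated graded complex is thus the Koszul complex of $\mathrm{Sym}\,V$, which is exact in nonzero weight. This proves the claim.

It follows that $K\Omega$ preserves quasi-isomorphisms. By the triangle identity, $K$ sends the unit $N\to\Omega K(N)$ to a quasi-isomorphism. So $K$ and $\Omega$ descend to inverse equivalences.
\end{proof}

\subsection{Coproducts and the monoidal equivalence}

\begin{Prop}\label{Prop:hopf}
The Hopf structure of $B$ extends to $A$, with $\epsilon(\delta)=\epsilon(c^j)=0$ and
\begin{equation}\label{eq:coprod}
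\begin{aligned}
\Delta c^j&=c^i\otimes a_i^j+1\otimes c^j,&\quad\Delta\delta&=\delta\otimes1+1\otimes\delta&\quad&\text{in cases (I), (II)},\\
\Delta c^j&=c^j\otimes1+1\otimes c^j,&\Delta\delta&=\delta\otimes1+1\otimes\delta+c^i\otimes L_{x_i}&&\text{in case (III)}.
\end{aligned}
\end{equation}
The identity of $N\otimes N'$ extends to a natural isomorphism $K(N\otimes N')\cong K(N)\otimes_UK(N')$ compatible with associativity.
\end{Prop}

\begin{proof}
By Proposition \ref{Prop:tensor}, $K(N)\otimes_UK(N')=(N\otimes N')\otimes U$ is an object of $\CC$, and $B$ acts on the generators $N\otimes N'$ through its coproduct. The differential is
\[
d(n\otimes n')=\partial n\otimes n'+(\delta n\otimes n')\hbar+c^in\otimes(x_i\cdot n')+(-1)^{|n|}n\otimes dn'.
\]
Substitute \eqref{eq:left} for $x_i\cdot n'$. The result has the form \eqref{eq:d}, and the coefficients of $\hbar$ and $x_j$ are the operators $\Delta\delta$ and $\Delta c^j$ of \eqref{eq:coprod}. By Lemma \ref{Lem:linear}, they make $N\otimes N'$ a DG $A$-module with $K(N\otimes N')=K(N)\otimes_UK(N')$. The associativity isomorphism of $\otimes_U$ is the identity on generators. So the two $A$-actions on $N\otimes N'\otimes N''$ agree, and $K$ respects associativity.

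Next, $A^{\widehat\otimes n}$ acts faithfully on $N^{\otimes n}$ for a suitable $N$. Take $N=A$ in case (I). Otherwise take $N=A\otimes_{\Dist(G)}\CO_G=A'\otimes\CO_G$, and use that $\Dist(G^n)$ acts faithfully on the regular representation $\CO_G^{\otimes n}$. The previous paragraph therefore shows that $\Delta$ is a coassociative algebra homomorphism. Since $\xi_b^i$ vanishes at $1\in G$ and $(a_i^j(1))$ is the identity matrix, $\epsilon$ is a homomorphism and a counit.

For the antipode we use Takeuchi's argument \cite{Tak}. The finite filtration $A_p=B\otimes E^{\leq p}$ is multiplicative by \eqref{eq:A}, so it is a coalgebra filtration by \eqref{eq:coprod}. Put $S_0=S_B\otimes\epsilon:B\otimes E\to A$. In the convolution algebra of continuous maps $A\to A$, whose unit is $\epsilon$, the elements $\epsilon-S_0*\mathrm{id}$ and $\epsilon-\mathrm{id}*S_0$ vanish on $A_0=B$. Their $(p+1)$-st powers vanish on $A_p$, so they are nilpotent. Hence $\mathrm{id}$ has a convolution inverse, which is the antipode. The same argument applies to $\Delta^{op}$.
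\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
The terms of $K(N)$ are free over $U$. By Propositions \ref{Prop:tensor} and \ref{Prop:hopf}, $K(N\otimes N')$ is naturally the convolution of $K(N)$ and $K(N')$, compatibly with associativity. In particular, the tensor product of $A$-modules descends to $D_{qs}$. The equivalence of Proposition \ref{Prop:koszul} respects products and associativity, hence also units, so it is monoidal.

It remains to match conventions. In cases (I) and (II), the functor $K$ and the coproduct \eqref{eq:coprod} are those of \cite{Niu}. In case (III), \cite{Niu} uses left modules and the opposite coproduct
\[
\delta\mapsto\delta\otimes1+1\otimes\delta+L_{x_i}\otimes c^i .
\]
Exchange the two sides of a bimodule using the anti-automorphism $x\mapsto x$, $\hbar\mapsto-\hbar$ of $U$. This is an autoequivalence of $\HC_\hbar(G)^{\C^\times}$ that reverses tensor products. It sends $K(N)$ to $U\otimes N$ with $d(u\otimes n)=u\otimes\partial n+ux_i\otimes c^in-u\hbar\otimes\delta n$. This is the functor of \cite{Niu}, which is therefore a monoidal equivalence for the opposite coproduct.
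\end{proof}

\subsection{The braiding}

The braiding of \cite{Niu} follows by the direct route suggested in a remark of \cite[Section 4.1]{Niu}. The DG Hopf algebra $\Dist(T[1]G)$ is dual to $\Omega_G$, the functions on the graded group $T[1]G$. So every $A_{G/G_{ad}}$-module has a coaction $n\mapsto n_{(0)}\otimes n_{(1)}\in N\otimes\Omega_G$.

\begin{Cor}
The maps $n\otimes n'\mapsto\pm\,n'_{(0)}\otimes n'_{(1)}n$, with Koszul signs, define a braiding on $A_{G/G_{ad}}$-modules, and hence on $\CD_\hbar(G/G_{ad})^{\C^\times}$.
\end{Cor}

\begin{proof}
Modules over $\Dist(T[1]G)\ltimes\Omega_G$ are conjugation-equivariant sheaves on $T[1]G$, that is, Yetter--Drinfeld modules over $\Omega_G$. The formula is their standard braiding \cite[Section 7.15]{EGNO}. The relations $[\delta,r]=dr$ say that the action and coaction of $\Omega_G$ commute with $\delta$, when $\delta$ acts on $\Omega_G$ as the de Rham differential. Since $\delta$ is primitive, the braiding commutes with it too.
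\end{proof}

\appendix

\section{Equivariant complexes and descent}\label{app}

We prove Proposition \ref{Prop:model}. Let $\CE_H(X)$ be the stable $\infty$-category obtained from $C_H(X)$ by inverting quasi-isomorphisms. In the two lemmas we pass to left modules, by tensoring with the inverse of the canonical bundle, the latter placed in degree and weight $\dim X$. Then \eqref{eq:cartan} reads $[d,\iota_b]=\hbar L_b-\xi_b$. Smooth pullback becomes the pullback of $\CO$-modules, with $\iota_b$ extended $\CO$-linearly.

Choose an $H$-variety $P\cong H\times P_0$, with $P_0$ smooth, affine and nonempty. Put $Y_n=P^{n+1}\times X$. The affine varieties $Y_n/H$ form the \v Cech nerve of a smooth cover of $X/H$. Pullback gives functors
\begin{equation}\label{eq:zigzag}
\CE_H(X)\xrightarrow{\ \alpha\ }\lim_n\CE_H(Y_n)\xleftarrow{\ \beta\ }\lim_n\CE_1(Y_n/H),
\end{equation}
where the limits are taken over the face maps. The homotopy category of the last term is $\CD_\hbar(X/H)^{\C^\times}$.

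We use the DG algebra $\overline U=U_\hbar(\fh)\ltimes\ext\fh[1]$, whose odd generators satisfy $dj_x=x$ and $[x,j_y]=\hbar j_{[x,y]}$. It is the Chevalley--Eilenberg resolution of $k$.

\begin{Lem}
The functor $\beta$ is an equivalence.
\end{Lem}

\begin{proof}
Write $Y_n=H\times S$, with $H$ acting by left translation on the first factor. The functor $M\mapsto M^H$ identifies weakly equivariant modules with modules over $D_{Y_n}^H=U_\hbar(\fh)\otimes_kD_S$. Extend $\xi_b\mapsto-\iota_b$ to all vector fields along $H$ by $\CO$-linearity, and let $j_x$ be the operator attached to the left-invariant field $x$. The axioms for the $\iota_b$ say exactly that the $j_x$ are anticommuting $D_S$-linear operators on $M^H$ with $[d,j_x]=x$ and $[x,j_y]=\hbar j_{[x,y]}$. Thus $C_H(Y_n)$ is the category of DG modules over $\overline U\otimes_kD_S$. At each level, $\beta$ is restriction along the quasi-isomorphism $\overline U\otimes_kD_S\to D_S$.
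\end{proof}

On a weakly equivariant module, the operators $\hbar L_b-\xi_b$ define a $D_X$-linear action of $U_\hbar(\fh)$. The forgetful functor from $C_H(X)$ to complexes of graded representations of $H$ has the left adjoint
\[
F(V)=\overline U\otimes_{U_\hbar(\fh)}(D_X\otimes V)=\ext\fh[1]\otimes D_X\otimes V .
\]
Filtering by exterior degree shows that $F$ preserves quasi-isomorphisms.

\begin{Lem}
The functor $\alpha$ is an equivalence.
\end{Lem}

\begin{proof}
The usual truncations preserve equivariant complexes. They define a t-structure whose heart consists of the strongly equivariant modules. The functor $\alpha$ is t-exact, and it is an equivalence on hearts by smooth descent of modules.

We first reduce to bounded objects. In characteristic zero, the cohomology of $H$ is computed by the Levi invariants in the finite Chevalley--Eilenberg complex of the unipotent radical. So the derived category of representations has the finite-dimensional $V$ as compact generators, and is left and right complete. The $F(V)$ then compactly generate $\CE_H(X)$, which therefore has all limits and colimits. The forgetful functor preserves both, and is conservative and t-exact. Hence $\CE_H(X)$ is left and right complete. So is the target of $\alpha$, being a limit of such categories along t-exact functors. It is thus enough to show that $\alpha$ is fully faithful on bounded objects.

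Let $q_n:Y_n\to X$ be the projection. The Spencer resolution $\mathrm{Sp}=D_P\otimes_{\CO_P}\ext T_P[1]$ of $\CO_P[\hbar]$ is an equivariant complex, with $\iota_b=-\xi_b\wedge$. So $q_0^*\simeq\mathrm{Sp}\otimes_k-$ has the right adjoint $\Hom_{D_P}(\mathrm{Sp},-)$, and both functors preserve quasi-isomorphisms. Iterating gives
\[
\mathrm{RHom}(q_n^*M',q_n^*M)=\mathrm{RHom}\big(M',R^{\otimes_k(n+1)}\otimes_kM\big),\qquad R=(\Omega_P[\hbar],\hbar d_{dR}),
\]
and the coface maps insert $1\in R$. Evaluation at a point of $P$ contracts the sequence
\[
0\to M\to R\otimes_kM\to R\otimes_kR\otimes_kM\to\cdots
\]
as a sequence of complexes of vector spaces. If $M$ is bounded, these complexes are uniformly bounded below. The cone of the map from $M$ to the $s$-th partial totalization therefore has cohomology only in degrees tending to $+\infty$ with $s$. For bounded $M'$ we conclude that $\mathrm{RHom}(M',M)=\lim_n\mathrm{RHom}(q_n^*M',q_n^*M)$.
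\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:model}]
The equivalence is $\beta^{-1}\alpha$. Two choices $P,P'$ are compared through the projections from $P\times P'$, and triple products show that these comparisons are transitive. For an external product we may therefore use the product of the chosen varieties. For a diagonal subgroup $H'\subset H$ we may use the same $P$ for both groups.

The counit $F(M)\to M$ is surjective, and $F(M)$ has $D_X$-free terms. Since $D_X$ has finite global dimension, iterating finitely often gives a functorial resolution by an equivariant complex with $D_X$-flat terms. So $\otimes_k$ and $\pi_\circ$ have left derived functors on every category in \eqref{eq:zigzag}. They have finite homological dimension, so they are computed on any complexes with $k$-flat, respectively $\pi_\circ$-acyclic, terms.

Each pullback in \eqref{eq:zigzag} is along the projection from a product with a smooth variety. It preserves these conditions on terms, and it commutes on the level of complexes with $\otimes_k$, with restriction to $H'$ and with $\pi_\circ$. It also respects the underived composition, base change and K\"unneth isomorphisms. On the right end of \eqref{eq:zigzag}, the resulting functors and isomorphisms are the levelwise ones, which define the operations on stacks.
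\end{proof}

\end{document}
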